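\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Mbar}{{\overline{M}}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}[2]{{}^{#1}#2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Visualising Sha[2] by Changing Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruin proved that an element of order $2$ in the Shafarevich--Tate group of an
elliptic curve $E_1$ becomes trivial when $E_1$ is glued along its $2$-torsion
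to any one of infinitely many explicit, geometrically distinct elliptic curves
$E_2$. We give a short proof, which consists of intersecting one line with a
cubic and forming one averaging sum. It needs no covering curves and no
local-global principle, it applies to all of $H^1(K,E_1)[2]$ over any field $K$
of characteristic $0$, and it gives $E_2$ by a closed formula.

We also recover Bruin's theorem on quadratic extensions and his curves of genus
$2$ from the same formula.
\end{abstract}
\maketitle

\section{Introduction}

A $2$-descent on an elliptic curve $E_1$ over a number field $K$ bounds the rank
of $E_1(K)$, and the error in this bound is accounted for by $\Sha(E_1/K)[2]$.
One way to get hold of an element of this group, due to Cremona and Mazur
\cite{CM}, is to \emph{visualise} it: to embed $E_1$ in an Abelian variety $A$
in such a way that the element vanishes in $H^1(K,A)$.

Given a second elliptic curve $E_2$ and an isomorphism of Galois modules
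$\psi:E_1[2]\to E_2[2]$, a candidate is the surface
\begin{equation}\label{eq:A}
A=(E_1\times E_2)/\{(T,-\psi(T)):T\in E_1[2]\}.
\end{equation}
The main theorem of \cite{bruin} says that infinitely many $E_2$ will do. We
prove it in the following form, whose last sentence is
\cite[Theorem~1.1]{bruin}.

\begin{theorem}\label{thrm:main}
Let $E_1:y^2=F(x)$, with $F$ a monic cubic, be an elliptic curve over a field
$K$ of characteristic $0$. Let $\theta$ be the class of $x$ in $M=K[x]/(F)$ and
let $\xi\in H^1(K,E_1)[2]$. One can construct $\delta\in M^*$ such that, for all
but at most six $t\in K$,
$$E_{2,t}:\ y^2=N_{M/K}\bigl(x+\delta(t-\theta)^2\bigr)$$
is an elliptic curve, with an explicit isomorphism $\psi:E_1[2]\to E_{2,t}[2]$
for which $\xi$ vanishes in $H^1(K,A)$. At most twelve values of $t$ give the
same $j$-invariant.

In particular, if $K$ is a number field and $\xi\in\Sha(E_1/K)[2]$, then $\xi$
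maps to $0$ in $\Sha(A/K)[2]$ for infinitely many explicitly constructible
curves $E_2$, no two of which are isomorphic over $\Kbar$.
\end{theorem}

That every element of $H^1(K,E_1)[2]$ is visible in some Abelian surface is due
to Klenke \cite{klenke}. The earlier proofs known to us work with a model of the
homogeneous space.
\begin{itemize}
\item Bruin writes it as a double cover of a conic, finds a rational point on
the conic by the Hasse--Minkowski theorem, and adjusts $E_2$ so that this point
lifts to the corresponding $2$-covering of $E_2$.
\item Klenke's argument, for which we rely on the account by Fisher
\cite[Section~6]{fisher}, starts from a pencil of conics and takes the member
through a general rational point of the plane. From this it builds an
intersection of two quadrics in $\PP^3$, finds its Jacobian by a determinant
formula, and compares the torsor structures on two sets of ramification points.
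Fisher goes on to visualise any two elements of $\Sha(E_1/K)[2]$ in one surface,
a result that we do not address.
\item Banwait, Caro and Chidambaram \cite[Theorem~1.8]{BCC} obtain explicit
equations from a binary quartic representing $\xi$ and its Azumaya algebra.
\end{itemize}
For visualisation on Jacobians of hyperelliptic curves, see \cite{BF}.

Our proof works with the cocycle itself. We find a triple $r=(r_1,r_2,r_3)$ on
which the Galois group acts by the sign changes that the cocycle prescribes, and
we define $E_2$ by $y^2=\prod(x+r_i^2)$. On this curve there is a point $Q(r)$
for which those sign changes are translations by $2$-torsion, so the cocycle is
the coboundary of $Q(r)$. Thus there is no covering to construct, no Jacobian to
identify, and no pair of cohomology classes to compare.

The two ingredients are classical. The point $Q(r)$ comes from the formula for
halving a point, which can be found, with its behaviour under sign changes, in
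the work of Bekker and Zarhin \cite{BZ1,BZ2}. The triple comes from Hilbert's
Theorem~90, as in the usual description of $H^1(K,E_1[2])$ by elements of square
norm \cite{cassels,schaefer}. We prove both in Section~\ref{sec:signs}. Our
contribution is to read the halving formula backwards, choosing the square roots
first and the curve afterwards. The free choice of $r$ corresponds to the
general point of the plane in Klenke's argument, which is the closest to ours.

The proof of Theorem~\ref{thrm:main} is complete at the end of
Section~\ref{sec:surf}. The later sections are complements. In
Section~\ref{sec:genus2} we show that almost all our surfaces are Jacobians, as
Bruin's are, and in Section~\ref{sec:quad} we deduce his companion result
\cite[Theorem~1.2]{bruin}.

\begin{theorem}\label{thrm:quad}
If $K$ is a number field and $\xi\in\Sha(E_1/K)[2]$, then one can explicitly
construct infinitely many quadratic extensions $K'/K$ such that $\xi$ restricts
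to $0$ in $\Sha(E_1/K')$.
\end{theorem}

For this second theorem we keep Bruin's conic and his use of the
Hasse--Minkowski theorem. We only dispense with the covering curves and the
count of points of bounded height.

\section{Two-torsion and sign changes}\label{sec:signs}

Let $K$ be a field of characteristic $0$ and put $G=\Gal(\Kbar/K)$. We consider
the algebra $\Mbar=\Kbar^3$, with coordinatewise multiplication, and its
elements
$$\eps_1=(1,-1,-1),\qquad \eps_2=(-1,1,-1),\qquad \eps_3=(-1,-1,1).$$

\subsection{Sign changes as translations}

For $r\in\Mbar$ with $r_1^2,r_2^2,r_3^2$ distinct, the elliptic curve
$$\sE_r:\ y^2=(x+r_1^2)(x+r_2^2)(x+r_3^2)$$
and its points $T_i=(-r_i^2,0)$ of order $2$ depend only on $r^2$. Put
$$Q(r)=\bigl(r_1r_2+r_1r_3+r_2r_3,\ (r_1+r_2)(r_1+r_3)(r_2+r_3)\bigr).$$

\begin{lemma}\label{lemma:line}
The point $Q(r)$ lies on $\sE_r$, and $Q(\eps_ir)=Q(r)+T_i$ for $i=1,2,3$.
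\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. On the line $y=(r_2+r_3)(x+r_1^2)$, the equation
of $\sE_r$ becomes
$$(x+r_1^2)\bigl((x-r_2r_3)^2-r_1^2(r_2+r_3)^2\bigr)=0.$$
At the roots $x=r_2r_3\pm r_1(r_2+r_3)$ of the second factor we have
$x+r_1^2=(r_1\pm r_2)(r_1\pm r_3)$. So the three points of intersection, counted
with multiplicity, are $T_1$, $Q(r)$ and $-Q(\eps_1r)$. Their sum is $0$.
\end{proof}

\subsection{Cocycles as sign changes}

Let $E_1:y^2=F(x)=(x-\theta_1)(x-\theta_2)(x-\theta_3)$ be an elliptic curve
over $K$. We let $G$ act on the indices and on $\Mbar$ by
$$\theta_{\sigma(i)}=\sigma(\theta_i),\qquad
(\act{\sigma}{r})_{\sigma(i)}=\sigma(r_i).$$
Then $\theta=(\theta_1,\theta_2,\theta_3)$ is invariant and $1,\theta,\theta^2$
is a $\Kbar$-basis of $\Mbar$, so the ring of invariants is $M=K[\theta]$. The
map
$$w:E_1[2]\to\Mbar^*,\qquad w(0)=1,\quad w((\theta_i,0))=\eps_i$$
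is a $G$-equivariant homomorphism.

\begin{lemma}\label{lemma:90}
For every continuous cocycle $c:G\to E_1[2]$ one can construct
$\rho\in\Mbar^*$ such that $\act{\sigma}{\rho}=w(c_\sigma)\rho$ for all
$\sigma\in G$.
\end{lemma}

\begin{proof}
Take a finite Galois extension $K(\gamma)/K$ that contains the $\theta_i$ and
through whose group $\Gamma$ the cocycle factors. Each coordinate of
$$\rho=\sum_{\tau\in\Gamma}\frac{w(c_\tau)}{s-\tau(\gamma)}$$
is a non-zero rational function of $s$, since it has a pole at $\gamma$. Fix
$s\in K$ away from the finitely many zeros and poles. The cocycle relation gives
$\act{\sigma}{w(c_\tau)}=w(c_\sigma)w(c_{\sigma\tau})$, and therefore
$\act{\sigma}{\rho}=w(c_\sigma)\rho$.
\end{proof}

\section{Visualisation in Abelian surfaces}\label{sec:surf}

In this section we combine the two lemmas to prove Theorem~\ref{thrm:main}.

\begin{prop}\label{prop:cob}
Let $c:G\to E_1[2]$ be a cocycle. Suppose that $r\in\Mbar$ satisfies
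$\act{\sigma}{r}=w(c_\sigma)r$ for all $\sigma\in G$ and that the $r_i^2$ are
distinct. Then $\sE_r$ is defined over $K$, the assignment
$(\theta_i,0)\mapsto T_i$ defines an isomorphism of Galois modules
$\psi:E_1[2]\to\sE_r[2]$, and
$$\psi(c_\sigma)=\act{\sigma}{Q(r)}-Q(r)\quad\mbox{for all }\sigma\in G.$$
\end{prop}

\begin{proof}
Since $w(c_\sigma)^2=1$, the element $r^2$ is invariant. So $G$ permutes the
$r_i^2$ as it permutes the $\theta_i$, which gives the first two claims. The
coordinates of $Q(r)$ are symmetric polynomials in $r_1,r_2,r_3$ with integer
coefficients. Hence, by Lemma~\ref{lemma:line},
\[\act{\sigma}{Q(r)}=Q(\act{\sigma}{r})=Q(w(c_\sigma)r)=Q(r)+\psi(c_\sigma).
\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:main}]
By the Kummer sequence, $\xi$ is represented by a cocycle $c$ with values in
$E_1[2]$. Take $\rho$ as in Lemma~\ref{lemma:90} and put
$$\delta=\rho^2\in M^*,\qquad r=\rho\,(t-\theta)\quad\mbox{for }t\in K.$$
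Then $\act{\sigma}{r}=w(c_\sigma)r$. By the Vandermonde determinant, the three
polynomials $r_i^2=\rho_i^2(t-\theta_i)^2$ in $t$ are linearly independent over
$\Kbar$. In particular their values are distinct for all but at most six $t$,
and then Proposition~\ref{prop:cob} applies to $\sE_r=E_{2,t}$.

Let $\iota_1:E_1\to A$ and $\iota_2:E_{2,t}\to A$ be the natural maps. By
\eqref{eq:A} we have $\iota_1=\iota_2\circ\psi$ on $E_1[2]$, so
$$\iota_1(c_\sigma)=\act{\sigma}{\iota_2(Q(r))}-\iota_2(Q(r)).$$
Thus $\xi$ vanishes in $H^1(K,A)$.

The same linear independence shows that the Legendre parameter
$$\lambda=\frac{r_1^2-r_3^2}{r_1^2-r_2^2}$$
of $E_{2,t}$ is a non-constant rational function of $t$, of degree at most $2$.
Therefore $j=2^8(\lambda^2-\lambda+1)^3/(\lambda^2-\lambda)^2$ takes each value
at most twelve times. As $K$ is infinite, infinitely many $j$-invariants occur.
\end{proof}

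\noindent\textbf{Remark:} The surfaces $A$ also fall into infinitely many
isomorphism classes over $\Kbar$. Indeed, $A$ contains $E_{2,t}$, and an Abelian
variety has only finitely many Abelian subvarieties up to isomorphism
\cite{LOZ}.

\section{Quadratic extensions}\label{sec:quad}

In this section $K$ is a number field and $\xi\in\Sha(E_1/K)[2]$, with $c$ and
$\rho$ as above. We look for $r$ such that $\sE_r$ is a twist of $E_1$. Observe
that if $r^2=x_0-\theta$ for a scalar $x_0$, then
\begin{equation}\label{eq:shift}
\sE_r\to E_1,\qquad (x,y)\mapsto(x+x_0,y)
\end{equation}
is an isomorphism that takes $T_i$ to $(\theta_i,0)$.

For $r\in\Mbar$, write $r^2=q_0(r)+q_1(r)\theta+q_2(r)\theta^2$. In the
coordinates $u_0,u_1,u_2$ given by $r=\rho(u_0+u_1\theta+u_2\theta^2)$, the
$q_i$ are quadratic forms over $K$. Lagrange interpolation gives
$q_2(r)=\sum r_i^2/F'(\theta_i)$, so $L:q_2=0$ is a smooth conic over $K$.

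\begin{lemma}\label{lemma:local}
The conic $L$ has a point over every completion $K_v$ of $K$.
\end{lemma}

\begin{proof}
We take $K_v$ as the base field. For a geometric point $R=(x,y)$ of $E_1$
outside $E_1[2]$, define $r=r(R)$ by the three linear equations
$$r_j+r_k=\frac{y}{x-\theta_i},\qquad\{i,j,k\}=\{1,2,3\}.$$
Then $\act{\sigma}{r(R)}=r(\act{\sigma}{R})$. Multiplying the equations gives
$(r_i+r_j)(r_i+r_k)=x-\theta_i$ and $(r_1+r_2)(r_1+r_3)(r_2+r_3)=y$. Hence
$r^2=x_0-\theta$ with $x_0=x-r_1r_2-r_1r_3-r_2r_3$, and \eqref{eq:shift} takes
$Q(r)$ to $R$. Let $T\in E_1[2]$ and $r'=w(T)r$. By Lemma~\ref{lemma:line}, the
map \eqref{eq:shift} takes $Q(r')$ to $R+T$. By the proof of that lemma, the
line from $T_i$ to $Q(r')$ has slope $r'_j+r'_k$. So $r(R+T)=w(T)r(R)$.

Since $\xi$ is trivial over $K_v$, there is an $R$ with
$\act{\sigma}{R}=R+c_\sigma$ for all $\sigma$. After adding a point of the
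infinite group $E_1(K_v)$, we may assume that $R\notin E_1[2]$. Then $r(R)/\rho$
is invariant and non-zero, and $q_2(r(R))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:quad}]
By the Hasse--Minkowski theorem, a smooth conic with points over all $K_v$ is
isomorphic to $\PP^1$. Parametrise $L$ by polynomials $u_i(t)\in K[t]$ of degree
at most $2$. Then $r^2=g(t)-d(t)\theta$, with $g,d\in K[t]$ of degree at most
$4$.

Let $t\in K$ with $d(t)\neq0$ and put $K'=K(\sqrt{d(t)})$. Over $K'$,
Proposition~\ref{prop:cob} applies to $r/\sqrt{d(t)}$, whose square is
$g(t)/d(t)-\theta$. In view of \eqref{eq:shift}, it says that $c$ is a
coboundary in $E_1$. So $\xi$ vanishes in $H^1(K',E_1)$.

It remains to see that infinitely many fields occur. On $L$, the form $q_1$
vanishes exactly at the four points $(r_1:r_2:r_3)=(1:\pm1:\pm1)$, so $d$ is
square-free of degree $3$ or $4$. Infinitely many primes $\mathfrak p$ of $K$
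split completely in the splitting field of $d$, and for almost all of them $d$
has a simple root modulo $\mathfrak p$. If $t_0\in K$ lifts this root and
$\varpi\in K$ has valuation $1$ at $\mathfrak p$, then $d(t_0)$ or
$d(t_0+\varpi)$ has valuation $1$. The resulting $K'$ is ramified at
$\mathfrak p$, and a single extension has only finitely many ramified primes.
\end{proof}

\section{Jacobians of curves of genus $2$}\label{sec:genus2}

We return to the setting of Theorem~\ref{thrm:main} and show that, with at most
twelve further exceptions for $t$, the surface $A$ is the Jacobian of a
bielliptic curve of the shape used in \cite[Section~5]{bruin}.

\begin{prop}
Let $\beta=\delta(t-\theta)^2$ and suppose that $j(E_{2,t})\neq j(E_1)$. Then
$(\theta-a)(\beta-b)=k$ for some $a,b,k\in K$ with $d=-kF(a)\neq0$, and $A$ is
isomorphic to the Jacobian of $C:y^2=F(a+dz^2)$.
\end{prop}

\begin{proof}
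If $\beta$ were in $K+K\theta$, then $E_{2,t}$ would be a twist of $E_1$. So
$1,\theta,\beta$ is a basis of $M$, and expanding $\theta\beta$ in it gives
$a,b,k$. Each of $\theta-a$ and $\beta-b$ has at most one zero coordinate. Hence
$k\neq0$, so $F(a)\neq0$ and $C$ has genus $2$. From
$$\frac1{F(a)z^2}-b+\beta_i=\frac{a+dz^2-\theta_i}{F(a)(a-\theta_i)z^2}$$
we see that
$$\pi_1(z,y)=(a+dz^2,y),\qquad
\pi_2(z,y)=\Bigl(\frac1{F(a)z^2}-b,\ \frac{y}{F(a)^2z^3}\Bigr)$$
are double covers $C\to E_1$ and $C\to E_{2,t}$. Each sends a fibre of the other
to a pair of opposite points, so
$(\pi_{1*},\pi_{2*})\circ(\pi_1^*+\pi_2^*)=2$. Thus
$\pi_1^*+\pi_2^*:E_1\times E_{2,t}\to\Jac_C$ is an isogeny whose kernel is
killed by $2$. If $W_i^\pm$ are the two Weierstrass points with
$a+dz^2=\theta_i$ and $\kappa$ is the canonical class, then
$\pi_1^*(\theta_i,0)=\pi_2^*T_i=[W_i^++W_i^-]-\kappa\neq0$. So the kernel is the
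subgroup in \eqref{eq:A}.
\end{proof}

\section{Examples}

In practice a $2$-descent presents $\xi$ by an element $\delta\in M^*$ of square
norm, the cocycle being given by
$w(c_\sigma)=\act{\sigma}{\sqrt\delta}/\sqrt\delta$. One can then take
$\rho=\sqrt\delta$, and the whole construction is the computation of one
characteristic polynomial.

\medskip
\noindent\textbf{Example 1. An element of the Shafarevich--Tate group.}
Let $K=\QQ$ and $F(x)=x^3-22x^2+21x+1$. By \cite[Section~7]{bruin}, the element
$\delta=1-2\theta$, of norm $49$, represents a non-trivial class in
$\Sha(E_1/\QQ)[2]$. This class is visualised by every smooth member of the
family
\begin{align*}
y^2=x^3&-(41t^2-1724t+18076)\,x^2\\
&-(t^4+104t^3-4258t^2+45362t-21703)\,x+49F(t)^2.
\end{align*}

\noindent\textbf{Example 2. A conic without points.}
Let $K=\QQ$ and $F(x)=x^3-x$, with $\theta=(-1,0,1)$ and $\delta=(-1,1,-1)$. The
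form $q_2$ is negative definite, so the conic $L$ has no real points and the
construction of \cite{bruin} is not available for this $\delta$. Ours gives
$$E_{2,t}:\ y^2=\bigl(x-(t+1)^2\bigr)\bigl(x+t^2\bigr)\bigl(x-(t-1)^2\bigr),
\qquad t\in\QQ^*.$$

\end{document}
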